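# Removing the cutoff from nonclassicality measures in quantum JT gravity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the Wigner negativity and the Fisher information in Morse quantum mechanics, the effective theory of two-dimensional black holes. For an eigenstate of any energy, regularized by a wall at distance $L$, we find the negativity and the joint nonclassicality up to terms that vanish as $L\to\infty$. Both contain a logarithm of $L$, and their finite parts are expressed through the non-regularized wavefunction. We then treat the Hartle–Hawking state with no regulator, at any temperature. Its joint nonclassicality decays as $1/t$, while its negativity tends to a plateau given by an explicit integral. For the two-sided black hole at high temperature, we prove exponential upper and lower bounds on the excess of this plateau over one.

## 1 Introduction

Two-dimensional gravity is one of the few settings where a quantum black hole has a known wavefunction. JT gravity reduces to a particle in an exponential potential [2–5]. The potential is of Liouville type for the two-sided black hole, and of Morse type when an end-of-the-world brane is present [6]. Ageev, Aref'eva and Lysukhina [1] proposed to test how classical this system is with measures from single-particle quantum mechanics.

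The first measure is the negative volume of the Wigner function [7]. In [1] the Wigner function of a Morse scattering state was computed in the WKB approximation. Exact representations are also known, for the Liouville potential [8] and for the Morse potential [9], but these works do not compute the negative volume. Recently Basu [10] studied the negativity of the two-sided Hartle–Hawking state at high temperature. He argued that it exceeds one by less than any power of $\beta$ and freezes after the reflection, and he fitted the frozen value numerically to an exponential in $1/\beta$.

The second measure is Hall's joint nonclassicality $J_{nc}$, built from the position and momentum Fisher informations [11]. In [1] it was evaluated numerically for the two lowest levels, with a wall at $x=-L$ and $L=5$. The continuous spectrum and the non-regularized theory were left as open problems.

In this paper we address both problems analytically. For a state of fixed energy $E^2$ and any coupling $\lambda>-1$, we show that as $L\to\infty$

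$$
\mathcal N=\frac4{\pi^2}\Big(1+\frac2\pi\Big)\ln L+\mathcal N^{\rm fin}+o(1),\qquad
J_{nc}=\frac{E}{\sqrt3}\,L-\frac{\sqrt3}{\pi}E\kappa\,\ln L+J^{\rm fin}+o(1),
\tag{1.1}
$$

with explicit $\kappa$, $\mathcal N^{\rm fin}$ and $J^{\rm fin}$. Here $\mathcal N$ is the integral of the modulus of the Wigner function. For the Hartle–Hawking state we prove, at every $\beta$ and $\lambda$,

$$
\mathcal N(t)=\mathcal N_\infty+O(t^{-1/2}),\qquad J_{nc}(t)=\frac{\mathcal I_\beta+o(1)}{4t},
\tag{1.2}
$$

again with explicit constants. For $\lambda=0$ and $\beta\to0$ we prove

$$
e^{-(c_++o(1))/\beta}\le \mathcal N_\infty-1\le e^{-(c_--o(1))/\beta},\qquad
c_+=\frac{\pi^2}8,\quad c_-=\frac{\pi^2}4-\frac{(4+\pi)^2}{32}.
\tag{1.3}
$$

Section 2 fixes the notation. Sections 3 and 4 derive the two expansions in (1.1), and Section 4 also treats the low levels considered in [1]. Section 5 proves (1.2) and (1.3).

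## 2 Setup

### 2.1 Two-dimensional gravity and Morse wavefunctions

We set $\hbar=2m=1$ and consider

$$
H=-\partial_x^2+V,\qquad V=\lambda e^x+e^{2x},\qquad a=\frac{1+\lambda}2>0 .
\tag{2.1}
$$

The renormalized geodesic length is a decreasing linear function of $x$. The case $\lambda=0$ is the two-sided black hole, and in general $\lambda/2$ is the brane tension [6]. Since $H=(-\partial_x+e^x)(\partial_x+e^x)+2ae^x$, there are no negative energies. As in [1], the energy is written $E^2$ with $E>0$. We write $\Psi=\Gamma'/\Gamma$, and $\gamma_0$ is Euler's constant.

The solution that decays as $x\to+\infty$ is real. By the connection formula for Kummer functions [12, §13.2], it is

$$
w_E=(2e^x)^{iE}e^{-e^x}U(a+iE,1+2iE,2e^x)=c(E)\,j_E+c(-E)\,j_{-E},
\tag{2.2}
$$

$$
c(E)=\frac{2^{iE}\,\Gamma(-2iE)}{\Gamma(a-iE)},\qquad
j_E=e^{iEx}m_E,\qquad m_E=e^{-e^x}M(a+iE,1+2iE,2e^x).
$$

The series for $M$ and the Laplace integral for $U$ give two bounds.

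- For $x\le0$, the function $m_E-1$ and its derivatives are $O(e^x)$. Also, $m_0$ is real.
- For $x\ge-1$, the function $w_E$ and its derivatives are $O(e^{-e^x/2})$.

The constants in these bounds grow at most like $e^{C|E|}$ in a thin strip around the real $E$ axis.

Write $c(E)=i|c|e^{i\delta}$ and normalize the scattering state as

$$
u=-\frac{w_E}{2|c|}=\operatorname{Im}(e^{i\delta}j_E)=\sin(Ex+\delta)+O(e^x),\qquad
\delta=E\ln2+\operatorname{Im}\ln\frac{\Gamma(a+iE)}{\Gamma(1+2iE)} .
\tag{2.3}
$$

By the Schrödinger equation, the Fourier transform of $u$ for $k\neq\pm E$ is

$$
\int u\,e^{-ikx}dx=\frac{E\,R(k)}{k^2-E^2},\qquad R(k)=-\frac1E\int Vu\,e^{-ikx}dx .
\tag{2.4}
$$

The function $R$ is Schwartz, is analytic near the real axis, and satisfies $R(-k)=\overline{R(k)}$. For $\operatorname{Im}k>0$ the left side of (2.4) is the Mellin transform of a Whittaker function [12, Eq. 13.23.4]. With $s=-ik$ this gives

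$$
R(k)=\frac{2^{ik}}{2E|c|}\,\frac{\Gamma(1+s+iE)\,\Gamma(1+s-iE)}{\Gamma(a+s)}\;{}_2F_1\big(s+iE,\,s-iE;\,a+s;\,\tfrac12\big).
\tag{2.5}
$$

In particular $R(E)=e^{i\delta}$. Put $r=|R|$ and $\kappa=|r'(E)|$. Differentiating (2.5) gives

$$
\kappa=\Big|\operatorname{Im}\Big[\Psi(1+2iE)-\Psi(a+iE)+\sum_{p\ge1}\frac{(2iE)_p}{p\,2^p\,(a+iE)_p}\Big]\Big| .
\tag{2.6}
$$

For $\lambda=0$ we have $w_E=\pi^{-1/2}K_{iE}(e^x)$, and these quantities are elementary:

$$
r^2=\frac{\pi\sinh\pi E}{2E}\,\frac{k^2-E^2}{\cosh\pi k-\cosh\pi E},\qquad
\kappa=\frac14\Big(\pi\coth\pi E-\frac1E\Big).
\tag{2.7}
$$

The regularized state of [1] is $u$ restricted to $x>-L$, with $u(-L)=0$. By (2.3) this condition reads

$$
EL-\delta(E)-\arg m_E(-L)=\pi n,\qquad n\in\mathbb Z,
\tag{2.8}
$$

and the last term on the left is $O(e^{-L})$. A limit at fixed energy always means $L\to\infty$ along the solutions of (2.8). We also put $\ell=L-\delta'(E)$.

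### 2.2 Wigner function and its negativity

The Wigner function, its local absolute weight and the negativity are

$$
f(X,k)=\frac1\pi\int e^{-2iky}F_X(y)\,dy,\qquad F_X(y)=\psi(X+y)\psi^*(X-y),
$$

$$
\nu(X)=\int|f(X,k)|\,dk,\qquad \mathcal N[\psi]=\|\psi\|^{-2}\int\nu\,dX .
$$

The indicator of [7] is $\mathcal N-1$. The negativity is invariant under affine canonical transformations and reflections. The Cauchy–Schwarz inequality and Plancherel's theorem give

$$
\nu(X)\le C\|F_X\|_{H^1}.
\tag{2.9}
$$

We need two classical facts of Fourier analysis (see [13, Ch. II]).

The first is *averaging*. Let $g(k,\theta)$ be continuous, $2\pi$-periodic in $\theta$, and bounded by an integrable function of $k$. Then $\int g(k,kL)\,dk$ tends, as $L\to\infty$, to the integral of the $\theta$-average of $g$.

The second is the integral behind the Lebesgue constants:

$$
\int_0^T\frac{|\sin t|}t\,dt=\frac2\pi(\ln T+C_0)+o(1),\qquad C_0=\gamma_0+\ln2+2\sum_{p\ge1}\frac{\ln p}{4p^2-1}.
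\tag{2.10}
$$

### 2.3 Fisher information

For the normalized position and momentum densities $\rho$ and $\gamma$, set

$$
\mathcal I_\rho=\int\frac{\rho'^2}{\rho}\,dx,\qquad \mathcal I_\gamma=\int\frac{\gamma'^2}{\gamma}\,dk,\qquad J_{nc}=\tfrac12\sqrt{\mathcal I_\rho\mathcal I_\gamma}.
$$

For real $\psi$ one has $\mathcal I_\rho=4\langle p^2\rangle$, and the Cramér–Rao inequality then gives $J_{nc}\ge1$.

The momentum information is harder, because the momentum wavefunction is complex. For any $x_0$ put $\chi(k)=\int\psi\,e^{-ik(x-x_0)}dx$. Splitting $|\chi'|^2$ into modulus and phase parts gives Hall's identity [11]:

$$
\mathcal I_\gamma=4\langle(x-x_0)^2\rangle-\frac{2D}{\pi\|\psi\|^2},\qquad
D=\int\frac{(\operatorname{Im}\bar\chi\chi')^2}{|\chi|^2}\,dk .
\tag{2.11}
$$

The simplest example is level $n$ of a box of width $\ell$, with $x_0$ at the centre. Then $\chi$ has a constant phase, up to sign, so $D=0$ and

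$$
\mathcal I_\rho=\frac{4\pi^2n^2}{\ell^2},\qquad \mathcal I_\gamma=\ell^2\Big(\frac13-\frac2{\pi^2n^2}\Big),\qquad J_{nc}=\sqrt{\frac{\pi^2n^2}3-2}.
\tag{2.12}
$$

For the black hole $D\ne0$, and it produces the logarithm in $J_{nc}$.

## 3 Wigner negativity for black hole

### 3.1 The scattering state

Put $\vartheta=EX+\delta$ and

$$
A_\vartheta(k)=\frac E{4k}\left[\frac{e^{i(2\vartheta-\delta)}R(2k+E)}{k+E}-\frac{e^{-i(2\vartheta-\delta)}R(2k-E)}{k-E}\right].
\tag{3.1}
$$

We first show that for $X\le0$ the Wigner function of $u$ is

$$
f(X,k)=\frac1\pi\operatorname{Im}\big[e^{2ikX}A_\vartheta(k)\big]+f_1(X,k),\qquad \int|f_1|\,dk=O(e^X).
\tag{3.2}
$$

Write $u=u^0+v$ with $u^0=\sin(Ex+\delta)$, and let subscripts $\pm$ denote evaluation at $X\pm y$. Then

$$
F_X=u_+u^0_-+u^0_+u_--u^0_+u^0_-+v_+v_- .
$$

We have $|v|+|v'|\le C\min(1,e^x)$. So the last term and its derivative are $O(e^{X-|y|})$, and by (2.9) its transform $f_1$ obeys the stated bound. The transform of the third term is supported at $k=0,\pm E$. Away from these points, the transforms of the first two terms are complex conjugates, and (2.4) gives their sum as the first term of (3.2). Both sides are continuous in $k$, so (3.2) holds everywhere.

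Near each pole $k_*$, with $q=k-k_*$, the value $R(\pm E)=e^{\pm i\delta}$ gives

$$
e^{2ikX}A_\vartheta(k)=\rho_*\frac{e^{2iqX}}q+O(1),\qquad
\rho_*=-\tfrac14\ \ (k_*=\pm E),\qquad \rho_*=\tfrac12\cos2\vartheta\ \ (k_*=0),
$$

uniformly in $X$. By (2.10), the three intervals $|q|<\epsilon$ together contribute

$$
\frac2{\pi^2}\big(1+|\cos2\vartheta|\big)\big(\ln(2|X|\epsilon)+C_0\big)+O(\epsilon)+o(1)
$$

to $\nu(X)$ as $X\to-\infty$.

Let $\Omega_\epsilon$ be the complement of these intervals. By averaging, it contributes $\frac2{\pi^2}\int_{\Omega_\epsilon}|A_\vartheta|\,dk+o(1)$. This is uniform in $\vartheta$, because the functions $A_\vartheta$ form a compact set in $L^1(\Omega_\epsilon)$. Letting $\epsilon\to0$, we obtain

$$
\nu(X)=\frac2{\pi^2}\Big[\big(1+|\cos2\vartheta|\big)\big(\ln2|X|+C_0\big)+\mathcal A(\vartheta)\Big]+o(1),
\tag{3.3}
$$

$$
\mathcal A(\vartheta)=\lim_{\epsilon\to0}\Big[\int_{\Omega_\epsilon}|A_\vartheta|\,dk+\big(1+|\cos2\vartheta|\big)\ln\epsilon\Big].
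$$

The limit is uniform, so $\mathcal A$ is continuous and periodic. No regulator enters (3.3). The probability density is bounded, but the negative weight per unit length grows logarithmically with the length.

### 3.2 The regularized state

The derivation above also applies to the hard-wall state $\theta(-x)\sin Ex$, for which $R=1$ and $\delta=0$. Denote its quantities by $\nu^{\rm w}$ and $\mathcal A^{\rm w}$. Here $A_\vartheta=O(k^{-2})$, since the terms of order $1/k$ cancel. A hard wall therefore has finite negativity, contrary to the claim in [14].

For the regularized state, $F_X$ is cut off to $|y|<d$, where $d=X+L$. It vanishes at $|y|=d$. There are two regions.

*The region $X\ge-L/2$.* The discarded part of $F_X$ has one factor evaluated at $X+|y|\ge2X+L\ge0$. Its $H^1$ norm is therefore $O(e^{-(2X+L)})$.

*The region $X\le-L/2$.* By (2.3) and (2.8), $u=\pm\sin E(x+L)+O(e^x)$ on $[-L,0]$, and likewise for the derivative. So $F_X$ differs by $O(e^{2X+L})$ in $H^1$ from the hard-wall function at the point $-d$.

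By (2.9), both errors integrate over $X$ to $O(1)$. The region $X>0$ also contributes $O(1)$. Hence

$$
\|u\|^2\,\mathcal N=\int_0^{L/2}\big[\nu(-d)+\nu^{\rm w}(-d)\big]\,\mathrm dd+O(1).
$$

We now use (3.3), the norm $\|u\|^2=L/2+O(1)$, and the mean value $2/\pi$ of $|\cos2\vartheta|$. With a bar denoting the average over $\vartheta$, the result is

$$
\boxed{\;\mathcal N=\frac4{\pi^2}\Big(1+\frac2\pi\Big)\big(\ln L+C_0-1\big)+\frac2{\pi^2}\big(\overline{\mathcal A}+\overline{\mathcal A^{\rm w}}\big)+o(1).\;}
\tag{3.4}
$$

The coefficient of $\ln L$ depends on neither $E$ nor $\lambda$. The potential enters only through $\overline{\mathcal A}$.

## 4 Fisher information for black hole with a wall

### 4.1 Position space

The Schrödinger equation gives

$$
(u\,\partial_Eu'-u'\partial_Eu)'=-2Eu^2,\qquad
(u\,\partial_\lambda u'-u'\partial_\lambda u)'=e^xu^2,\qquad
\big(u'^2+(E^2-V)u^2\big)'=-V'u^2 .
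$$

Integrate these from $-L$ to $\infty$, and use $V=\frac12V'+\frac\lambda2e^x$ and $\mathcal I_\rho=4(E^2-\langle V\rangle)$. For every level and every $L$ this gives exactly

$$
\|u\|^2=-\frac{u'\,\partial_Eu}{2E}\Big|_{x=-L},\qquad
\mathcal I_\rho=4E^2+4E\,\frac{u'+\lambda\,\partial_\lambda u}{\partial_Eu}\Big|_{x=-L}.
\tag{4.1}
$$

Substituting (2.3), we find up to exponentially small terms

$$
\|u\|^2=\frac\ell2,\qquad
\mathcal I_\rho=4E^2\Big(1-\frac b\ell\Big),\qquad b=1+\frac\lambda{2E}\operatorname{Im}\Psi(a+iE).
\tag{4.2}
$$

### 4.2 Momentum space

Define

$$
\mathcal K=\lim_{\epsilon\to0}\left[\int_{k>0,\ |k-E|>\epsilon}\frac{E^2\,|1-r(k)^2|}{(k^2-E^2)^2}\,dk+\kappa\ln\epsilon\right].
\tag{4.3}
$$

The limit exists because the integrand equals $\kappa/(2|k-E|)+O(1)$ near $k=E$. We will prove that, at fixed energy,

$$
\mathcal I_\gamma=\frac{\ell^2}3-\frac{2L}\pi\Big[\kappa\Big(\ln\frac L{2\pi}+\gamma_0\Big)+\mathcal K\Big]+o(L).
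\tag{4.4}
$$

We apply (2.11) with $x_0=-L/2$.

**The second moment.** Up to an exponentially localized function, $u^2$ equals $\frac12\theta(-x)[1-\cos2(Ex+\delta)]$. Hence $\int_{-L}^\infty x(x+L)u^2dx=-L^3/12+O(L)$. With (4.2) this gives

$$
4\langle(x+L/2)^2\rangle=L^2-\frac{2L^3}{3\ell}+O(1)=\frac{\ell^2}3+O(1).
\tag{4.5}
$$

**The momentum wavefunction.** Two integrations by parts give exactly

$$
\chi=\frac{|u'(-L)|}{k^2-E^2}\,Y,\qquad Y=R_Le^{-ikL/2}-\varsigma\,e^{ikL/2},\qquad
R_L(k)=-\frac1{|u'(-L)|}\int_{-L}^\infty Vu\,e^{-ikx}dx .
$$

Here $\varsigma$ is the sign of $u'(-L)$, and $|u'(-L)|=E+O(e^{-L})$. The function $R_L$ and each of its derivatives converge to those of $R$, uniformly and exponentially fast.

Since $\chi$ has no pole, $R_L(E)=\varsigma e^{iEL}$. Put $r_L=|R_L|$, so that $r_L(E)=1$. Differentiating $Y$ gives

$$
\frac{\operatorname{Im}\bar YY'}{|Y|}=\frac L2\,\frac{1-r_L^2}{|Y|}+O(1).
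\tag{4.6}
$$

The integrand of $D$ is even, so we take $k>0$. For small $q=k-E$ define

$$
\Theta=qL-\arg\frac{R_L(k)}{R_L(E)},\qquad\text{so that}\qquad
|Y|^2=(1-r_L)^2+4r_L\sin^2\frac\Theta2,\qquad \frac{d\Theta}{dk}=L+O(1).
$$

We call the set $|\Theta-2\pi j|\le\pi$ *cell $j$*.

**Cell 0.** Up to a constant phase, $Y/q=2\sin(qL/2)/q+y(q)$, with $y=O(1)$ and $y'=O(L)$. On this cell the first term is real and bounded below by a positive multiple of $L$, and its derivative is $O(L^2)$. Therefore $\operatorname{Im}\bar\chi\chi'/|\chi|=O(L)$. The cell has width $O(1/L)$, so it contributes $O(L)$ to $D$.

Outside cell 0, the $O(1)$ term of (4.6), divided by $k^2-E^2$, has squared $L^2$ norm $O(L)$. By the Cauchy–Schwarz inequality,

$$
D=\frac{L^2}2S_L+O\big(L^{3/2}(1+S_L)^{1/2}\big),\qquad
S_L=\int_{k>0,\ k\notin\text{cell }0}\frac{E^2}{(k^2-E^2)^2}\,\frac{(1-r_L^2)^2}{|Y|^2}\,dk .
\tag{4.7}
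$$

**The region $|q|>\epsilon$.** The last factor in $S_L$ is bounded by $(1+r_L)^2$. The function $r^2$ is analytic and tends to zero at infinity, so it equals $1$ at finitely many points. Small neighbourhoods of these points contribute arbitrarily little.

Elsewhere we can average over $kL$. The mean of $|1-re^{i\theta}|^{-2}$ is $|1-r^2|^{-1}$. So this part of $S_L$ tends to the integral in (4.3).

**The cells $1\le|j|\le\epsilon L/2\pi$.** Here the integrand of $S_L$ equals

$$
\frac{1+O(q)}{q^2}\,\frac{\tau^2}{\tau^2+4\sin^2(\Theta/2)},\qquad
\tau=\frac{|1-r_L|}{\sqrt{r_L}}=\kappa_L|q|+O(q^2),
$$

where $\kappa_L=|r_L'(E)|$ tends to $\kappa$ exponentially fast. The second fraction increases with $\tau$. For constant $\tau$, its integral over a period is $2\pi\tau/\sqrt{\tau^2+4}$.

On cell $j$ we have $|q|=\frac{2\pi|j|}L(1+O(1/|j|))$. Bounding $\tau$ by its extreme values on the cell, we find that the cell contributes

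$$
\frac{\kappa_L}{2|j|}+O\big(j^{-2}+L^{-1}\big).
\tag{4.8}
$$

For each fixed $j$ the contribution converges to $\kappa/(2|j|)$. Indeed, the part $|\Theta-2\pi j|>L^{-1/4}$ is $O(L^{-3/4})$. On the rest of the cell,

$$
|q|=\frac{2\pi|j|}L\,(1+o(1)),\qquad \tau=\frac{2\pi|j|}L\,(\kappa+o(1)),
$$

and the same comparison gives the limit.

The $j^{-2}$ errors in (4.8) are summable, so dominated convergence applies to them. The sum over the cells is therefore $\kappa\big(\ln\frac{\epsilon L}{2\pi}+\gamma_0\big)+O(\epsilon)+o(1)$. Adding the outer region and letting $\epsilon\to0$ gives

$$
S_L=\kappa\Big(\ln\frac L{2\pi}+\gamma_0\Big)+\mathcal K+o(1).
$$

Together with (2.11), (4.5) and (4.7), this proves (4.4).

**The joint nonclassicality.** Combining (4.2) and (4.4),

$$
\boxed{\;J_{nc}=\frac E{\sqrt3}\left\{L-\delta'(E)-\frac b2-\frac3\pi\Big[\kappa\Big(\ln\frac L{2\pi}+\gamma_0\Big)+\mathcal K\Big]\right\}+o(1).\;}
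\tag{4.9}
$$

For the two-sided black hole, the logarithmic term is $-\frac{\sqrt3}{4\pi}(\pi E\coth\pi E-1)\ln L$.

Thus $\mathcal I_\rho$ has the continuum limit $4E^2$, whereas $\mathcal I_\gamma$ and $J_{nc}$ diverge. The constant term of (4.9) is the quantity $J^{\rm fin}$ of (1.1). It is built from the non-regularized state alone, and it gives a finite renormalized joint nonclassicality for each point of the continuous spectrum.

### 4.3 The lowest levels

Now keep the level number $n=1,2,\dots$ fixed, as in [1], and put $\ell_0=L-\delta'(0)$. For bounded $E$ and large $L$, the left side of (2.8) increases from zero, so (2.8) labels the levels in order. Since $\delta$ is odd, $E\ell_0=\pi n+O(L^{-3})$.

Let $u_0$ be level $n$ of the box $[-L,-L+\ell_0]$, with unit amplitude and the appropriate sign. The bounds of Section 2.1 give

$$
|u-u_0|\le CL^{-1}e^{-|x|/2}+CL^{-3}\,\mathbf 1_{[-L,0]} .
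$$

Rescale the box to $[-\frac12,\frac12]$. The difference $u-u_0$ then has $L^1$ norm $O(L^{-2})$ and squared $L^2$ norm $O(L^{-3})$, with any polynomial weight. So the norm and the second moment agree with those of the box up to $O(L^{-2})$.

Up to a constant phase, $\chi=\chi_0+e$ with $\chi_0$ real. Here $|e|\le\epsilon=O(L^{-2})$ and $\|e'\|_2^2=O(L^{-3})$. We have

$$
\operatorname{Im}\bar\chi\chi'=\operatorname{Im}\bar\chi e'-\chi_0'\operatorname{Im}e,\qquad
\frac{(\operatorname{Im}e)^2}{|\chi|^2}\le\min\Big(1,\frac{\epsilon^2}{|\chi|^2}\Big)\le\frac{5\epsilon^2}{\chi_0^2+\epsilon^2}.
$$

One integration by parts then gives

$$
D\le2\|e'\|_2^2+10\int\frac{\epsilon^2\chi_0'^2}{\chi_0^2+\epsilon^2}\,dk
=2\|e'\|_2^2-10\epsilon\int\chi_0''\arctan\frac{\chi_0}\epsilon\,dk=O(L^{-2}),
$$

because $\chi_0''=O(k^{-2})$ is integrable. So $\mathcal I_\gamma$ equals the box value (2.12) for width $\ell_0$, with relative error $O(L^{-2})$. With (4.2) we obtain

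$$
J_{nc}=\sqrt{\frac{\pi^2n^2}3-2}\;\left[1-\frac{2+\lambda\,\Psi'\big(\frac{1+\lambda}2\big)}{4L}+O(L^{-2})\right].
\tag{4.10}
$$

The dependence on $\lambda$ of the low levels is therefore a finite-size effect. As the wall is removed, their joint nonclassicality tends to that of a box.

## 5 Nonclassicality for non-regularized black hole

### 5.1 The Hartle–Hawking state at late times

The Hartle–Hawking state [5, 6] is normalizable and needs no wall. With $Z=\int_0^\infty|c|^{-2}e^{-\beta E^2}dE$, it is

$$
\Phi_t(x)=\frac1{\sqrt{2\pi Z}}\int_0^\infty\frac{e^{-(\beta/2+it)E^2}}{|c(E)|^2}\,w_E(x)\,dE
=\frac1{\sqrt{2\pi}}\int_{\mathbb R}h(k)\,e^{-ik^2t}j_k(x)\,dk,
\tag{5.1}
$$

$$
h(k)=Z^{-1/2}\,e^{-\beta k^2/2}\,\frac{2^{ik}\,\Gamma(a+ik)}{\Gamma(2ik)} .
$$

The function $h$ is Schwartz, and it vanishes only at $k=0$. Put $h_-=\theta(-k)h$, which has unit norm. Also put

$$
p_\beta(E)=|h(E)|^2\propto E\sinh(2\pi E)\,|\Gamma(a+iE)|^2e^{-\beta E^2}.
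$$

We claim that (1.2) holds with

$$
\boxed{\;\mathcal N_\infty=\mathcal N[h_-],\qquad \mathcal I_\beta=\int_0^\infty\frac{p_\beta'^2}{p_\beta}\,dE,\;}
\tag{5.2}
$$

and, more precisely, that $4t^2\mathcal I_\rho\to\mathcal I_\beta$ and $\mathcal I_\gamma\to\mathcal I_\beta$.

The idea that free motion freezes the negativity appears in [10]. To control the interaction we use the standard factorization of the free propagator. Define

$$
(U_ty)(x)=(2it)^{-1/2}e^{ix^2/4t}\,y(x/2t),\qquad
\|y\|_*=\|(1+k^2)y\|_2+\|(1+k^2)y'\|_2 .
$$

Free evolution for time $t$ sends the state with momentum wavefunction $h$ to $U_th_t$, where $h_t=e^{-i\partial_k^2/4t}h$. The main estimate is

$$
\Phi_t=U_tY_t,\qquad \|Y_t-h_-\|_*=O(t^{-1/2}).
\tag{5.3}
$$

**Proof of (5.3).** Take a smooth function $\zeta$ equal to $1$ for $x\le-1$ and to $0$ for $x\ge0$. Then

$$
\Phi_t=\zeta\,U_th_t+\Phi^1_t,\qquad \Phi^1_t(x)=\int_0^\infty e^{-iE^2t}\omega(E,x)\,dE,
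$$

$$
\sqrt{2\pi}\,\omega=\zeta\sum_\pm h(\pm E)\,e^{\pm iEx}(m_{\pm E}-1)+(1-\zeta)\,\frac{e^{-\beta E^2/2}\,w_E}{\sqrt Z\,|c|^2}.
$$

By the bounds of Section 2.1, $\omega$ is Schwartz in $(E,x)$. It is even in $E$ and vanishes at $E=0$, so it is $E^2$ times a Schwartz function. Stationary phase then gives $\Phi_t^1=O(t^{-3/2})$ in every Schwartz seminorm.

It follows that $z_t=U_t^{-1}\Phi_t^1$ satisfies $t|z_t|+|z_t'|\le C_N(1+t|k|)^{-N}$ for every $N$. Hence $\|z_t\|_*=O(t^{-1/2})$.

The remaining part of $Y_t$ is $\zeta(2tk)h_t(k)$, and $h_t-h=O(1/t)$ in every Schwartz seminorm. On the interval $[-1/2t,0]$ both $h$ and $h_t$ are $O(1/t)$, because $h(0)=0$. So the derivative of $\zeta(2tk)h_t-h_-$ is $O(1)$ on this interval. Outside it, the difference is $h_t-h$ or zero. Its norm is therefore $O(t^{-1/2})$, which proves (5.3).

Since the evolution is unitary, (5.3) also shows that $\|\Phi_t\|=1$.

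**Negativity.** The operator $U_t$ is a linear canonical transformation, so $\mathcal N[\Phi_t]=\mathcal N[Y_t]$. Since $|X|\le\max_\pm|X\pm y|$, we have

$$
\|y_1(X+\cdot)\,\bar y_2(X-\cdot)\|_{H^1}\le C(1+X^2)^{-1}\|y_1\|_*\|y_2\|_* .
$$

By (2.9), $\mathcal N$ is therefore locally Lipschitz in the norm $\|\cdot\|_*$. The first half of (1.2) follows from (5.3).

**Fisher information.** If $Y\to h_-$ in $H^1$, then $|Y|'\to|h_-|'$ in $L^2$. For $k<0$, where $h\ne0$, this follows from $|Y|'=\operatorname{Re}(\bar YY')/|Y|$ and dominated convergence. For $k>0$ it follows from $\big||Y|'\big|\le|Y'|$.

The position density is $|Y_t(x/2t)|^2/2t$, so $4t^2\mathcal I_\rho\to\mathcal I_\beta$. The momentum wavefunction is $e^{-ik^2t}e^{i\partial_k^2/4t}Y_t$. The operators $e^{i\partial_k^2/4t}$ are unitary on $H^1$ and tend strongly to the identity, so $\mathcal I_\gamma\to\mathcal I_\beta$. This completes the proof of (1.2).

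**Consequences.** The state $\Phi_0$ is real, so $J_{nc}(0)\ge1$. By (1.2), the bound $J_{nc}\ge1$ quoted in [1] fails for the evolving black hole. Its failure for free Gaussian packets was found in [15].

For $\lambda=0$, an integration by parts gives

$$
\mathcal I_\beta=2\beta+\int_0^\infty p_\beta\Big(\frac1{E^2}+\frac{\pi^2}{\sinh^2\pi E}\Big)dE .
$$

This behaves as $2\beta$ at high temperature and as $6\beta$ at low temperature.

For any $\lambda$, as $\beta\to\infty$, the rescaled function $h_-$ converges in $\|\cdot\|_*$ to a multiple of $\theta(-k)\,k\,e^{-k^2/2}$. So $\mathcal N_\infty$ has a low-temperature limit independent of $\lambda$. This limit exceeds one, because a pure state with nonnegative Wigner function is Gaussian [16].

### 5.2 The plateau at high temperature

Let $\lambda=0$. By the duplication formula, $h_-$ agrees up to a reflection and a linear phase with

$$
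y(k)=Z_0^{-1/2}\,\theta(k)\,\frac{e^{-\beta k^2/2}}{\Gamma(-ik)},\qquad Z_0=\frac{\sqrt\pi}{4\beta^{3/2}}\,e^{\pi^2/4\beta}.
$$

Its Wigner function is supported on $k>0$ and equals

$$
W(x,k)=\frac{e^{-\beta k^2}}{i\pi Z_0}\int_{-ik}^{ik}\frac{e^{\beta s^2-2sx}}{\Gamma(s+ik)\,\Gamma(s-ik)}\,ds .
\tag{5.4}
$$

The integrand is entire, and $\mathcal N_\infty-1$ is twice the integral of the negative part of $W$. Below, $\lesssim$ means an inequality up to a power of $1/\beta$.

**Lower bound.** Take $0\le k-\pi/4\beta\le1$ and $0\le-x-\beta^{-2}\le1$. Deform the contour into two horizontal segments and a vertical segment at $\operatorname{Re}s=-1$. The vertical segment contributes $e^{-2/\beta^2+O(1/\beta)}$.

On the upper segment $s=\tau+ik$, with $-1\le\tau\le0$, the integrand is

$$
\frac{e^{-\beta k^2-2ikx}}{\Gamma(2ik)}\;\tau\,e^{2|x|\tau}\,e^{O(\tau\ln k)}\,\big(1+O(\tau)\big).
$$

The lower segment gives the complex conjugate. Therefore

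$$
W=\frac{e^{-2\beta k^2}}{2\pi Z_0\,x^2\,|\Gamma(2ik)|}\Big[\sin\big(2kx+\arg\Gamma(2ik)\big)+o(1)\Big].
$$

By Stirling's formula the amplitude is of order $\beta^5e^{-\pi^2/8\beta}$. The bracket is below $-\frac12$ on a fixed fraction of this unit square. This proves the lower bound in (1.3).

**Upper bound.** Put $K=\beta k$, $S=\beta s$ and $\xi=x-\ln\beta$. Up to powers of $k$ and $1/\beta$, both $|y|$ and $|y'|$ are bounded by $e^{-(K-\pi/2)^2/2\beta}$. By (2.9), the region $|K-\pi/2|\ge1$ then contributes $\lesssim e^{-1/\beta}$. This is negligible, because $c_-<1$.

We may therefore assume $|K-\pi/2|\le1$, and in particular $K>\frac12$. For $|\arg z|\le3\pi/4$ we have Stirling's formula and the uniform bound

$$
|1/\Gamma(z)|\le C|z|\,|e^{z-z\ln z}| .
\tag{5.5}
$$

The exponential factor in (5.4) is thus $e^{G/\beta}$, where

$$
G(S)=S^2-K^2-\frac{\pi^2}4-2S\xi-\sum_\pm(S\pm iK)\big[\ln(S\pm iK)-1\big].
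$$

For real $S$ we have $G''=2-2S/(S^2+K^2)\ge2-1/K>0$. So each $\xi$ has exactly one real saddle $S_0=\sigma K$, and $\sigma$ increases with $\xi$. The values at the saddle and at the endpoints are

$$
G(S_0)=2S_0-S_0^2-K^2+2K\arg(S_0+iK)-\frac{\pi^2}4,\qquad
\operatorname{Re}G(\pm iK)=\pi K-2K^2-\frac{\pi^2}4 .
\tag{5.6}
$$

Fix a small $\eta>0$ and first let $|\sigma|\le1-\eta$. Take as the contour the two straight segments joining $S_0$ to $\pm iK$. They are complex conjugates of each other, and (5.5) holds on them.

On the upper segment put $\varphi(v)=\operatorname{Re}G\big(S_0+v(iK-S_0)\big)$ for $0\le v\le1$. Then $\varphi'(0)=0$, and direct differentiation gives

$$
\varphi''(v)=-2K^2(1-\sigma^2)+K\sigma\,\mu(v),\qquad
\mu(v)=\frac{1+2\alpha+v}{1+2\alpha v+v^2}-\frac1{1-v},\qquad \alpha=\frac{1-\sigma^2}{1+\sigma^2}.
$$

In particular, $\varphi''(0)=-K^2(1-\sigma^2)G''(S_0)$ is negative, uniformly in $K$ and $\sigma$.

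The first fraction in $\mu$ has derivative at most $1$, and the second has derivative at least $1$. So $\mu$ is nonincreasing. Hence $\varphi''$ stays negative if $\sigma\ge0$, and changes sign at most once if $\sigma<0$. In both cases $\varphi$ has no interior local maximum.

Laplace's method now applies uniformly near $S_0$. The segments make an angle smaller than $\pi/4$ with the imaginary direction, so the Gaussian integral is positive. The Stirling prefactor at $S_0$ is positive as well.

Beyond a fixed small $v_0$ we have $\varphi\le\max(\varphi(v_0),\varphi(1))$, and $\varphi(v_0)$ lies below $\varphi(0)$ by a fixed amount. So for small $\beta$, the function $W$ is a positive quantity plus an error $\lesssim e^{\varphi(1)/\beta}$. The region $|\sigma|\le1-\eta$ has area $O(1/\beta)$. By (5.6), it contributes $\lesssim e^{-\pi^2/8\beta}$ to the negative volume.

It remains to treat $\xi$ beyond the values $\xi_\pm$ at which $\sigma=\pm(1-\eta)$. There we keep the contour belonging to $\xi_\pm$. The modulus of the integrand acquires the factor $e^{-2|\operatorname{Re}s|\,|\xi-\xi_\pm|}$, whose integral over $\xi$ is $1/(2|\operatorname{Re}s|)$. At the ends of the contour this singularity is cancelled by the factor $|z|$ in (5.5).

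So the integral of $|W|$ over these two regions is $\lesssim\max_K e^{\max(\varphi(0),\varphi(1))/\beta}$. As $\eta\to0$, (5.6) shows that the exponents take the form

$$
\Lambda K-2K^2-\frac{\pi^2}4,\qquad \Lambda\in\Big\{2+\frac\pi2,\ \ \frac{3\pi}2-2,\ \ \pi\Big\}.
$$

Their largest value over $K$ is $\frac18\big(2+\frac\pi2\big)^2-\frac{\pi^2}4=-c_-$. This proves the upper bound in (1.3).

The inverse temperature of [10] is $\beta_B=4\beta$. In those units, (1.3) confines the rate in $e^{-c/\beta_B}$ to $3.49<c<4.94$. The numerical fit $c\simeq4.4$ of [10] lies in this interval.

## Conclusion

We have determined how the two nonclassicality measures of [1] behave when the cutoff is removed. At fixed energy, the expansions (3.4) and (4.9) give all divergent terms and the finite parts, for every $\lambda>-1$. At fixed level number, (4.10) gives the limit and its first correction. For the Hartle–Hawking state no cutoff is needed, and the two measures behave differently at late times: the joint nonclassicality decays as $1/t$, while the negativity saturates.

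Several questions remain open. We have bounded the high-temperature rate in (1.3) from both sides but have not determined it. The finite parts refer to the Dirichlet wall of [1], and another regulator may shift them. All our results are at genus zero, so the effect of baby universes on the plateau and on the $1/t$ decay is still to be understood.
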